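\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\coH}{\operatorname{H}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Qch}{\operatorname{Qch}}
\newcommand{\lProj}{\text{\rm -Proj}}
\newcommand{\rProj}{\text{\rm Proj-}}
\newcommand{\lQgr}{\text{\rm -Qgr}}
\newcommand{\rQgr}{\text{\rm Qgr-}}
\newcommand{\segre}{\mathbin{\overset{s}{\otimes}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
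\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\begin{document}
\title{A Short Proof of Rogalski's Theorem on Graded Idealizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{idealizer, strongly noetherian algebra, $\chi$ conditions, critical density}
\subjclass{Primary 16W50, Secondary 14A22}

\begin{abstract}
Rogalski found noetherian graded algebras whose two sides are told apart by the strong noetherian property, by the tensor square, by noncommutative Proj, and by the $\chi$ conditions. We prove his theorem in full, using only textbook algebra and the cohomology of projective space. The strong noetherian property is shown to fail over an explicit principal ideal domain, and the left $\chi$ conditions are read off from a formula for the dimensions of the relevant Ext groups.
\end{abstract}
\maketitle

\section{Introduction}

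A graded ring can be noetherian on both sides and still look very different from the left and from the right. The standard examples are due to Rogalski \cite{Ro2}. They are easy to write down, but the verification of their properties draws on a good deal of theory. The aim of this paper is to give a short and self-contained proof of his result.

\begin{theorem}[Rogalski; see Theorem~\ref{full}]
\label{main}
Let $d\geq 2$. Let $k$ be a field which has characteristic $0$ or has transcendence degree at least $d$ over its prime field; any uncountable field will do. Then some noetherian, finitely presented, connected graded $k$-algebra $T$ has all of the following properties.
\begin{enumerate}
\item The strong noetherian property holds for $T$ on the left and fails on the right.
\item $T\otimes_k T$ is noetherian on the left only, and $T\otimes_k T^{op}$ on both sides.
\item The categories underlying $T\lProj$ and $\rProj T$ are equivalent, but no equivalence matches the distinguished objects.
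\item On the left, $\chi_{d-1}$ holds and $\chi_d$ fails. On the right, $\chi_1$ fails.
\end{enumerate}
\end{theorem}

\noindent The detailed form of the result is \cite[Theorem 8.2]{Ro2}, where $k$ is uncountable and algebraically closed. Theorem~\ref{full} recovers all six parts of that statement, for the same rings. We first explain the terminology and then compare the proofs.

A $k$-algebra $A$ is \emph{strongly left noetherian} if $A\otimes_k B$ is left noetherian whenever $B$ is a commutative noetherian $k$-algebra, and \emph{universally left noetherian} if this holds without assuming $B$ commutative. Now let $A$ be noetherian and connected graded, so that $A=k\oplus A_1\oplus A_2\oplus\cdots$. A graded module is \emph{torsion} if each of its elements is killed by some $A_{\geq n}$. We write $A\lQgr$ for the category of graded left modules modulo torsion modules, and $\pi$ for the quotient functor. Following Artin and Zhang \cite{AZ}, $A\lProj$ denotes the pair $(A\lQgr,\pi A)$, and $\pi A$ is its \emph{distinguished object}. The \emph{cohomological dimension} $\cd(A\lProj)$ is the supremum of those $i$ for which $\Ext^i(\pi A,-)\neq 0$. Shifts are given by $M[n]_i=M_{n+i}$, and $\uExt^j_A(k,M)$ is the graded space whose $n$th piece is $\Ext^j(k,M[n])$, computed among graded modules. The left $\chi_i$ condition asks that $\uExt^j_A(k,M)$ be finite dimensional for all $j\leq i$ and all finitely generated graded left modules $M$. Each of these notions has a right-handed version.

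Rogalski's ring is $T=k+I$, where $I$ is the left ideal of a general point of $\mb P^d$ in a Zhang twist $S$ of a polynomial ring. It extends to higher dimensions an example of Stafford and Zhang \cite{SZ}. Sierra \cite{Si} has since generalized the theorem to idealizers in twisted homogeneous coordinate rings, using bimodule algebras. We keep Rogalski's ring. The simplification lies mainly in the two hardest steps.

The first is the failure of the strong noetherian property. In \cite{Ro2}, as in \cite{Ro1}, the test ring $B$ is an infinite affine blowup in the sense of Artin, Small and Zhang \cite{ASZ}, and one needs to know that it is a noetherian unique factorization domain. Another route, taken for related rings in \cite{KRS}, is to invoke the generic flatness theorem \cite[Theorem 0.1]{ASZ}. We need neither result. We keep from the blowup only its valuations, the orders of vanishing along the orbit, and let $B$ be the intersection of their valuation rings. A few lines show that $B$ is a principal ideal domain; the device used there is a known one, from Olberding and Roitman's result that an intersection of few valuation rings over a large field is B\'ezout \cite{OR} (see also \cite[\S 3]{Ol}). Inspecting a single coefficient then shows that $T\otimes_k B$ is not right noetherian.

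The second is the left $\chi$ conditions. In \cite{Ro2} these are transferred from $T$ to $S$ through the Artin--Zhang theory, including the proof of the noncommutative Serre finiteness theorem, and are then settled by an Ext computation from \cite{Ro1}. We observe instead that the minimal free resolution of ${}_Tk$ becomes, on $\mb P^d$, a complex quasi-isomorphic to a sum of shifted skyscraper sheaves. This computes all the groups $\uExt^j_T(k,M)$ in large degree at once.

The remaining steps are direct versions of arguments in \cite{Ro2} and \cite{SZ}, and we indicate their sources as we go. No result of the papers just mentioned is assumed.

\section{The idealizer and its noetherian properties}
\label{sec-noeth}

In this section we define $T$ and show that it is noetherian. The following notation is in force through Section~\ref{sec-tensor}. Unadorned tensor products are over $k$.

\begin{hypothesis}
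\label{hyp}
Let $k$ be any field, $d\geq 2$, $U=k[x_0,\dots,x_d]$ and $X=\mb P^d_k$. Fix $\varphi\in\operatorname{GL}_{d+1}(k)$ and $0\neq c\in k^{d+1}$, and put $c_n=\varphi^{-n}c$. The same letters denote the resulting automorphism and points of $X$. We assume that the orbit is \emph{critically dense}: a nonzero form in $U$ vanishes at $c_n$ for only finitely many $n\in\mb Z$. Put $(\phi f)(x)=f(\varphi x)$, and let $S$ be the graded space $U$ with the product
\[
f*g=\phi^n(f)\,g\qquad (g\in U_n).
\]
Juxtaposition of polynomials always means the ordinary product. Choose coordinates with $c=(1,0,\dots,0)$, let $I=(x_1,\dots,x_d)$ be the ideal of $c$, and let $T$ be the subring $k+I$ of $S$.
\end{hypothesis}

The ring $S$ is a domain and $I$ is a left ideal of it. The points $c_n\in X$ are distinct, since otherwise $x_1$ would vanish at $c_n$ for infinitely many $n$. Hence $T$ is the idealizer $\{g\in S\mid I*g\subseteq I\}$: if $g$ has degree $n\geq1$ and $\phi^n(I)g\subseteq I$, then $g\in I$, because $I$ is prime and $\phi^n(I)\not\subseteq I$. Note also that critical density persists over any extension field $L$ of $k$, as one sees by expanding the coefficients of a form in a $k$-basis of $L$.

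As with any Zhang twist \cite{Zh}, a graded $U$-module $M$ becomes a graded left $S$-module under $f*m=\phi^n(f)m$ for $m\in M_n$. This rule is reversible, so we identify the two kinds of module. To handle right modules, define $\theta(f)=\phi^{-n}(f)$ for $f\in U_n$. For homogeneous $f$ and $g$,
\begin{equation}
\label{theta}
\theta(f*g)=\theta(f)\,\phi^{-n}(g),\qquad n=\deg f+\deg g,
\end{equation}
which says that $\theta$ is an isomorphism from $S^{op}$ to the twist of $U$ by $\phi^{-1}$.

We use two standard facts about graded rings. First, an $\mb N$-graded ring is left noetherian once its graded left ideals are finitely generated, as one sees by taking leading terms. In particular $S$ is noetherian. Second, let $R$ be graded by an abelian group, and let $M$ be a graded left $R$-module. Since $RN\cap M_0=N$ for each $R_0$-submodule $N\subseteq M_0$,
\begin{equation}
\label{degzero}
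M \text{ is noetherian over } R\ \Longrightarrow\ M_0\text{ is noetherian over } R_0 .
\end{equation}

The next proof follows the plan of \cite[Proposition 6.1(1)]{Ro2}, with the appeals to \cite{ASZ} replaced by a direct check.

\begin{proposition}
\label{left}
For every left noetherian $k$-algebra $A$, the ring $T\otimes A$ is left noetherian. Moreover, ${}_TS$ is finitely generated.
\end{proposition}

\begin{proof}
Write $T_A=T\otimes A$ and $S_A=S\otimes A$, with $A$ in degree $0$. The graded left ideals of $S_A$ are those of $A[x_0,\dots,x_d]$, so $S_A$ is left noetherian by the Hilbert basis theorem.

Evaluation at $c$ identifies $(S_A/T_A)_n$ with $A$ for every $n\geq1$. Given $n>m\geq1$, the points $c$ and $\varphi^mc$ are distinct, so some $f\in I_{n-m}$ has $f(\varphi^mc)=1$. Then $(f*g)(c)=g(c)$ for all $g\in(S_A)_m$. Thus the pieces of a graded left $T_A$-submodule of $S_A/T_A$ form a chain $N_1\subseteq N_2\subseteq\cdots$ of left ideals of $A$. The chain becomes constant at some $N_s$, and the submodule is generated by its pieces of degree at most $s$. So every graded submodule of $S_A/T_A$ is finitely generated. Taking $A=k$ gives the second assertion.

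If $J$ is a graded left ideal of $T_A$, choose homogeneous $a_1,\dots,a_r\in J$ generating the left ideal $S_A*J$. Then $J/\sum T_A*a_i$ is a graded submodule of $\sum S_A*a_i/\sum T_A*a_i$, which is a quotient of a finite sum of shifts of $S_A/T_A$. Hence $J$ is finitely generated.
\end{proof}

\begin{proposition}
\label{right}
The ring $T$ is right noetherian.
\end{proposition}

\begin{proof}
Let $J\subseteq I$ be a nonzero graded right ideal of $T$. Choose nonzero homogeneous $f_1,\dots,f_r\in J$ such that the forms $g_i=\theta(f_i)$ generate the ideal $\theta(J)U$, and let $e=\max\deg f_i$. For all large $n$ we have $n\geq 2e$ and $g_1(c_{-n})\neq0$. It suffices to show that $J_n\subseteq\sum f_i*I$ for such $n$.

Let $\mf p=\phi^{-n}(I)$, the ideal of $c_{-n}$. Given $f\in J_n$, write $\theta(f)=\sum g_iu_i$, where $u_i$ is a form of degree $n-\deg f_i\geq e$. Since $\mf p$ has codimension one in each degree and $g_1\notin\mf p$, we can write $u_i=p_i+g_1u_i'$ with forms $p_i\in\mf p$ and $u_i'\in U$. Thus
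\[
\theta(f)=\sum g_ip_i+g_1u,\qquad u=\sum g_iu_i'.
\]
Now $\theta(f)\in\mf p$, so $u\in\mf p$. Therefore $\theta(f)\in\sum g_i\mf p$, and \eqref{theta} gives $f\in\sum f_i*I$.
\end{proof}

\section{Noncommutative Proj of the idealizer}
\label{sec-proj}

We next identify the two noncommutative projective schemes of $T$. Here and in Section~\ref{sec-chi} we use the following classical facts about $X=\mb P^d$ \cite[II.5, III.2, III.5--7]{Ha}. The category of quasi-coherent sheaves is denoted $\Qch X$.
\begin{enumerate}
\item[(a)] For each Veronese ring $U^{(n)}=\bigoplus_i U_{ni}$, sheafification $M\mapsto\wt M$ is exact and induces an equivalence $U^{(n)}\lQgr\simeq\Qch X$.
\item[(b)] If $M$ is a finitely generated graded $U$-module and $m\gg0$, then $M_m\to\coH^0(\wt M(m))$ is bijective and $\coH^i(\wt M(m))=0$ for all $i>0$.
\item[(c)] $\coH^i(X,-)=0$ for $i>d$, and $\Ext^d_X(\mc F,\mc O(-d-1))\cong\coH^0(\mc F)^*$ for coherent $\mc F$.
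\item[(d)] For a rational point $p$ and a quasi-coherent $\mc F$, the group $\Ext^i_X(k(p),\mc F)$ is the $i$th Koszul cohomology of $\mc F_p$ with respect to $d$ local coordinates. So it is zero for $i>d$. If $\mc F_p$ is free of rank $r$, it is $k^r$ for $i=d$ and zero otherwise.
\end{enumerate}

The equivalences in the next lemma are those of \cite[Lemma 3.2]{Ro2} and \cite[Proposition 2.7]{SZ}. Since we already know that $T$ is noetherian, one Morita context argument gives both.

\begin{lemma}
\label{morita}
Let $R$ be a noetherian connected graded algebra and $J\subseteq R_{\geq1}$ a graded left ideal. Suppose that $A=k+J$ is noetherian and that ${}_AR$ is finitely generated. Then $A\lProj\cong(R\lQgr,\pi J)$ and $\rProj A\cong(\rQgr R,\pi R)$.
\end{lemma}

\begin{proof}
Call a map of graded modules an \emph{almost isomorphism} if its kernel and cokernel are torsion. The quotient categories are obtained by inverting these maps.

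Let $W$ be either of the bimodules ${}_RJ_A$ and ${}_AR_R$. It is finitely generated on both sides, so each $\Tor_i(W,k)$ and $\Tor_i(k,W)$ is finite dimensional. Passing to extensions and direct limits, $\Tor_i(W,-)$ and $\Tor_i(-,W)$ take torsion modules to torsion modules. Hence tensoring with $W$, on either side, preserves almost isomorphisms and descends to the quotient categories.

The multiplication maps
\[
R\otimes_RJ\longrightarrow A,\qquad J\otimes_AR\longrightarrow R
\]
are bimodule maps with finite dimensional kernel and cokernel. Indeed, these are $0$ and $k$ for the first map, and $\Tor_1^A(k,R)$ and $k\otimes_AR$ for the second. If $V$ is a finite dimensional graded bimodule, then $\Tor_i(V,M)$ and $\Tor_i(M,V)$ are torsion for every $M$, since ring elements of large degree kill $V$. So both multiplication maps become almost isomorphisms when tensored with any graded module on either side. Thus the two bimodules induce mutually inverse equivalences, on the left and on the right. Finally, $J\otimes_AA=J$ and $A\otimes_AR=R$.
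\end{proof}

\begin{proposition}
\label{proj}
Let $\mc I\subseteq\mc O_X$ be the ideal sheaf of $c$, and let $n\geq1$.
\begin{enumerate}
\item $T^{(n)}\lProj\cong(\Qch X,\mc I)$ and $\rProj T^{(n)}\cong(\Qch X,\mc O_X)$.
\item These two pairs are not isomorphic.
\item Both have cohomological dimension $d$.
\item $T^{(n)}$ is not generated in degree $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply \eqref{degzero} to the gradings by $\mb Z/n\mb Z$. It shows that $S^{(n)}$ and $T^{(n)}=k+I^{(n)}$ are noetherian, and that the former is a finitely generated left module over the latter. So Lemma~\ref{morita} applies. The ring $S^{(n)}$ and its opposite are the twists of $U^{(n)}$ by $\phi^{n}$ and $\phi^{-n}$, and (a) finishes the proof.

(2) The simple objects of $\Qch X$ are skyscraper sheaves, so $\Ext^1_X(\mc O_X,-)$ vanishes on all of them. But $\Ext^1_X(\mc I,k(c))\cong\Ext^2_X(k(c),k(c))$ has dimension $\binom d2>0$ by (d).

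(3) For $i>d$, the functors $\Ext^i_X(\mc O_X,-)$ and $\Ext^{i+1}_X(k(c),-)$ vanish, hence so does $\Ext^i_X(\mc I,-)$. For $\mc F=\mc O_X$ or $\mc I$ we have $\Ext^d_X(\mc F,\mc O(-d-2))\cong\coH^0(\mc F(1))^*\neq0$.

(4) Every element of $T_n*T_n$ vanishes at $c_n$, and some element of $T_{2n}$ does not.
\end{proof}

\section{The $\chi$ conditions}
\label{sec-chi}

All of the left $\chi$ conditions for $T$ are decided by one formula. To prepare for it, let $M$ be a graded left $S$-module. The $U$-module corresponding to the shifted $S$-module $M[n]$ is the usual shift with scalars restricted along $\phi^n$. Therefore
\begin{equation}
\label{shift}
\wt{M[n]}\cong(\varphi^n)_*\bigl(\wt M(n)\bigr).
\end{equation}
In particular $S[-a]$ and $(S/I)[-a]$ sheafify to $\mc O(-a)$ and $k(c_a)$. Put $\beta_q=\dim_k\Tor^T_q(k,k)$. These numbers are finite, $\beta_0=1$, and $\beta_q=0$ for $q<0$.

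\begin{proposition}
\label{formula}
Let $M$ be a finitely generated graded left $S$-module, of rank $r$ over $U$. Then for $n\gg0$ and all $j\geq 0$,
\[
\dim_k\uExt^j_T(k,M)_n=r\beta_{j-d}.
\]
\end{proposition}

\begin{proof}
Let $F$ be the minimal graded free resolution of ${}_Tk$. Each $F_q$ is a sum of $\beta_q$ modules $T[-a]$ with $a\geq0$, and the differentials are given by matrices with entries in $I$. Consider the surjection of complexes of left $S$-modules
\[
G=S\otimes_TF\longrightarrow P=(S/I)\otimes_TF .
\]
Since $S*I=I$, the differential of $P$ is zero. The kernel $I\otimes_TF$ has homology groups $\Tor^T_q(I,k)\cong\Tor^T_{q+1}(k,k)$, which are finite dimensional and so sheafify to zero. Hence $\wt G\to\wt P$ is a quasi-isomorphism. Here $\wt G_q$ is a sum of line bundles $\mc O(-a)$, and $\wt P_q$ is a sum of $\beta_q$ skyscrapers $k(c_a)$, always with $a\geq0$.

The sheaf $\wt M$ is locally free of rank $r$ away from some hypersurface. By critical density we can choose $n_0$ so that, for all $m\geq n_0$, the point $c_m$ is off this hypersurface and (b) holds. Fix $n\geq n_0$ and put $\mc N=\wt{M[n]}$.

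Pushing forward by an automorphism does not change cohomology. So by \eqref{shift} and (b), sheafification identifies the degree-preserving maps $G_q\to M[n]$ with $\Hom_X(\wt G_q,\mc N)$, and $\Ext^i_X(\wt G_q,\mc N)=0$ for $i>0$. By this vanishing, the complex $\Hom_X(\wt G,\mc N)$ computes the hyperext groups $\Ext^j_X(\wt G,\mc N)$. We obtain
\begin{align*}
\uExt^j_T(k,M)_n&\cong\coH^j\Hom_S(G,M[n])\cong\coH^j\Hom_X(\wt G,\mc N)\\
&\cong\Ext^j_X(\wt G,\mc N)\cong\Ext^j_X(\wt P,\mc N)\cong\bigoplus_{q=0}^j\Ext_X^{j-q}(\wt P_q,\mc N).
\end{align*}
For $a\geq0$ the sheaf $\mc N$ is free of rank $r$ at $c_a$, because $\wt M$ is so at $c_{n+a}$. By (d), only the term $q=j-d$ can be nonzero, and its dimension is $r\beta_{j-d}$.
\end{proof}

\begin{proposition}
\label{chi}
The ring $T$ satisfies left $\chi_{d-1}$. It fails left $\chi_d$ and right $\chi_1$.
\end{proposition}

\begin{proof}
Let $N$ be a finitely generated graded left $T$-module. The space $\uExt^j_T(k,N)$ is a subquotient of a finite sum of shifts of $N$. So it is finite dimensional exactly when it vanishes in large degree, and this is automatic if $\dim_kN<\infty$. Now $M=I\otimes_TN$ is a finitely generated $S$-module, and the map $M\to N$ has finite dimensional kernel $\Tor_1^T(k,N)$ and cokernel $k\otimes_TN$. Thus $\uExt^j_T(k,N)$ agrees in large degree with $\uExt^j_T(k,M)$, which vanishes there for $j<d$ by Proposition~\ref{formula}. This proves $\chi_{d-1}$. The same proposition shows that $\uExt^d_T(k,S)$ is infinite dimensional. As ${}_TS$ is finitely generated, $\chi_d$ fails.

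On the right we argue as Stafford and Zhang do \cite{SZ}. The right $T$-module $S/T$ is killed by $I$, and $\uHom_T(k,S)=0$ because $S$ is a domain. So the infinite dimensional space $S/T=\uHom_T(k,S/T)$ embeds in $\uExt^1_T(k,T)$.
\end{proof}

\section{The strong noetherian property}
\label{sec-strong}

We now construct a commutative noetherian ring $B$ for which $T\otimes B$ is not right noetherian. Fix an uncountable field $L\supseteq k$ and a vector $y=(y_0,\dots,y_d)$ of new indeterminates, and put $K=L(y_0,\dots,y_d)$.

For $n\geq1$, the entries of $z=\varphi^{-n}y$ form another set of variables for $L[y]$. For $0\neq f\in L[y]$, let $v_n(f)$ be the least total degree in $z_1,\dots,z_d$ of a monomial occurring in $f$, when $f$ is written in these variables. This defines a discrete valuation $v_n$ of $K$, trivial on $L$, with
\[
v_n(z_0)=0,\qquad v_n(z_1)=\dots=v_n(z_d)=1 .
\]
A polynomial has $v_n>0$ exactly when all its homogeneous components vanish at $c_{-n}$. So by critical density over $L$, each $f\in K^\times$ has $v_n(f)=0$ for almost all $n$. Define
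\[
B=\{f\in K\mid v_n(f)\geq0\text{ for all }n\geq1\}\supseteq L[y].
\]
Part (1) of the next lemma is the counting argument credited to \cite{OR} in the introduction.

\begin{lemma}
\label{pid}
\begin{enumerate}
\item Given $f,g\in K^\times$, there is $\lambda\in L$ such that $v_n(f+\lambda g)=\min(v_n(f),v_n(g))$ for all $n$.
\item $B$ is a principal ideal domain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a given $n$, at most one of the elements $f+\lambda g$ has value greater than the minimum, since the $L$-span of any two of them contains $f$ and $g$. So only countably many $\lambda$ are excluded.

(2) In a nonzero ideal of $B$, choose $f\neq0$ with the natural number $\sum_nv_n(f)$ as small as possible. Let $g\neq0$ be another element of the ideal, and take $\lambda$ as in (1). Comparing $f$ with $f+\lambda g$, we see from minimality that $v_n(g)\geq v_n(f)$ for all $n$. Thus $g\in fB$.
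\end{proof}

\begin{proposition}
\label{strong}
The ring $T_B=T\otimes B$ is not right noetherian.
\end{proposition}

\begin{proof}
For $n\geq1$, the elements of $(T_B)_n$ are the forms $F\in B[x_0,\dots,x_d]$ of degree $n$ with no $x_0^n$ term. The product is $(F*G)(x)=F(\varphi^{\deg G}x)\,G(x)$. It follows that the spaces
\[
J_n=\{F\in(T_B)_n\mid F(\varphi^{-n}y)=0\},\qquad n\geq1,
\]
make up a right ideal $J$. We show that $J$ needs a new generator in every degree $n\geq 1$. Fix $n$, put $z=\varphi^{-n}y$, and let $\ell(H)\in B$ denote the coefficient of $x_0^{n-1}x_1$ in $H\in(T_B)_n$.

Let $F\in J_m$ and $G\in(T_B)_{n-m}$, where $1\leq m<n$. Let $b$ be the coefficient of $x_0^m$ in $F(\varphi^{n-m}x)$. This form vanishes at $x=z$, so $bz_0^m\in z_1B+\dots+z_dB$, and hence $v_n(b)>0$. Since $G$ has no $x_0^{n-m}$ term, $\ell(F*G)\in bB$. Therefore $v_n(\ell(H))>0$ for every $H\in J_n$ lying in the right ideal generated by $J_1,\dots,J_{n-1}$.

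By Lemma~\ref{pid}(1), there is $h=z_1+\lambda z_2$ with $z_1/h,\ z_2/h\in B$ and $v_n(h)=1$. The form
\[
H=x_0^{n-1}\,(z_2x_1-z_1x_2)/h
\]
lies in $J_n$, and $v_n(\ell(H))=v_n(z_2/h)=0$. So $H$ is not generated from lower degrees.
\end{proof}

\section{Tensor products}
\label{sec-tensor}

The same determinant accounts for the tensor square. For $\mb N$-graded algebras $A$ and $C$, the \emph{Segre product} $A\segre C=\bigoplus_nA_n\otimes C_n$ is the degree zero part of $A\otimes C$ when $A_i\otimes C_j$ is placed in degree $i-j$. By \eqref{degzero}, it is noetherian on any side on which $A\otimes C$ is. The ideal and the element used below are those of \cite[Theorem 7.3]{Ro2}, where they are fed into a criterion involving Tor; here we use them directly.

\begin{proposition}
\label{tensor}
Let $T'=T\segre T^{op}$.
\begin{enumerate}
\item $T\otimes T^{op}$ and $T'$ are noetherian, and $T\otimes T$ is left noetherian.
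\item $T\otimes T$ is not right noetherian.
\item $T'\otimes T'$ is noetherian on neither side.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Both $T$ and $T^{op}$ are left noetherian, so Proposition~\ref{left} shows that $T\otimes T$ and $T\otimes T^{op}$ are too. The latter ring is isomorphic to its opposite, so it is noetherian, and therefore so is $T'$.

(2) For $n\geq1$, regard $T_n\otimes T_n$ as the space of forms of bidegree $(n,n)$ in the ideal $(x_1,\dots,x_d)(y_1,\dots,y_d)$ of $k[x,y]$. All such forms vanish to order at least $2$ at $(c,c)$. The product in $T\segre T$ is
\[
(F*G)(x,y)=F(\varphi^ex,\varphi^ey)\,G(x,y)\qquad(G\in T_e\otimes T_e).
\]
So the spaces $J_n=\{F\in T_n\otimes T_n\mid F(x,x)=0\}$, for $n\geq 1$, make up a right ideal $J$. If $F\in J$ and $e\geq1$, the first factor above vanishes at $(c,c)$, and $F*G$ vanishes there to order at least $3$. But
\[
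(x_0y_0)^{n-1}(x_1y_2-x_2y_1)\in J_n
\]
vanishes to order exactly $2$. Thus $J$ needs a new generator in every degree, and neither $T\segre T$ nor $T\otimes T$ is right noetherian.

(3) We have $T'\segre T'\cong(T\segre T)\segre C$ with $C=T^{op}\segre T^{op}$. As every $C_n$ is nonzero, the right ideal $\bigoplus_n J_n\otimes C_n$ again needs a new generator in every degree. Hence $T'\otimes T'$ is not right noetherian. Since $T'\cong(T')^{op}$, it is not left noetherian either.
\end{proof}

\section{Proof of the main theorem}

It remains to exhibit a critically dense orbit and to collect the results. The diagonal examples below are from \cite{Ro1}; we include a proof to keep the paper self-contained.

\begin{proposition}
\label{dense}
Suppose that $k$ has characteristic $0$, or has transcendence degree at least $d$ over its prime field. Then some pair $(\varphi,c)$ has a critically dense orbit.
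\end{proposition}

\begin{proof}
There are a subfield $k_0\subseteq k$, an absolute value on $k_0$, and elements $t_1,\dots,t_d\in k_0$ such that $|t_i|$ is the $i$th prime number. In characteristic $0$, take $k_0=\mb Q$. In characteristic $p$, take algebraically independent $t_i$ and $k_0=\mb F_p(t_1,\dots,t_d)$, and let the absolute value of a nonzero polynomial be the largest absolute value of its monomials.

Let $\varphi=\operatorname{diag}(1,t_1,\dots,t_d)$ and $c=(1,\dots,1)$. Since critical density persists under field extension, we need only consider a nonzero form $f$ over $k_0$. Writing $f(1,x_1,\dots,x_d)=\sum a_\alpha x^\alpha$, we have $f(\varphi^nc)=\sum a_\alpha(t^\alpha)^n$. The positive numbers $|t^\alpha|$ are distinct. So one term outweighs all the others together as $n\to+\infty$, and likewise as $n\to-\infty$. Hence $f(\varphi^nc)\neq0$ for $|n|\gg0$.
\end{proof}

\begin{theorem}
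\label{full}
Assume Hypothesis~\ref{hyp}. Then the idealizer $T$ is a noetherian, finitely presented, connected graded $k$-algebra, and the following hold.
\begin{enumerate}
\item $T$ is universally left noetherian. It is not strongly right noetherian, and a principal ideal domain witnesses the failure.
\item $T\otimes T$ is noetherian on the left only, and $T\otimes T^{op}$ on both sides. The connected graded algebra $T'=T\segre T^{op}$ is noetherian and finitely presented, while $T'\otimes T'$ is neither left nor right noetherian.
\item $T\lProj\cong(\Qch\mb P^d,\mc I)$ and $\rProj T\cong(\Qch\mb P^d,\mc O_{\mb P^d})$, where $\mc I$ is the ideal sheaf of $c$. These pairs are not isomorphic.
\item On the left, $\chi_{d-1}$ holds and $\chi_d$ fails. On the right, $\chi_1$ fails.
\item $T\lProj$ and $\rProj T$ both have cohomological dimension $d$.
\item For each $n\geq1$, the ring $T^{(n)}$ is not generated in degree $1$, but $T^{(n)}\lProj\cong T\lProj$ and $\rProj T^{(n)}\cong\rProj T$.
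\end{enumerate}
\end{theorem}

\begin{proof}
The rings $T$ and $T'$ are noetherian by Propositions~\ref{left}, \ref{right} and \ref{tensor}. A minimal presentation of a connected graded algebra has $\dim_k\Tor_1(k,k)$ generators and $\dim_k\Tor_2(k,k)$ relations, so both rings are finitely presented. Part (1) follows from Proposition~\ref{left}, Lemma~\ref{pid} and Proposition~\ref{strong}. Part (2) is Proposition~\ref{tensor}, and part (4) is Proposition~\ref{chi}. Parts (3), (5) and (6) are contained in Proposition~\ref{proj}.
\end{proof}

Together with Proposition~\ref{dense}, this proves Theorem~\ref{main}. We end with two comments on the hypotheses.

\begin{remark}
The restriction on $k$ in Theorem~\ref{main} serves only to supply an orbit. Some restriction is unavoidable for these rings, here as in \cite{Ro2}, since every $\varphi$ has finite order when $k$ is algebraic over a finite field.
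\end{remark}

\begin{remark}
The assumption $d\geq2$ enters Propositions~\ref{proj}(2), \ref{strong} and \ref{tensor}(2) for a single reason: the ideal of $c$ has two independent generators $x_1$ and $x_2$, and hence a Koszul relation. That relation gives a nonzero class in $\Ext^1_X(\mc I,k(c))$, and it is also the source of the determinants in Sections~\ref{sec-strong} and \ref{sec-tensor}.
\end{remark}

\begin{thebibliography}{KRS}

\bibitem[ASZ]{ASZ} M. Artin, L. W. Small, and J. J. Zhang, \emph{Generic flatness for strongly Noetherian algebras}, J. Algebra \textbf{221} (1999), 579--610.

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[KRS]{KRS} D. S. Keeler, D. Rogalski, and J. T. Stafford, \emph{Na\"{\i}ve noncommutative blowing up}, Duke Math. J. \textbf{126} (2005), 491--546; arXiv:math/0306244.

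\bibitem[Ol]{Ol} B. Olberding, \emph{On the geometry of Pr\"ufer intersections of valuation rings}, Pacific J. Math. \textbf{273} (2015), 353--368; arXiv:1408.5361.

\bibitem[OR]{OR} B. Olberding and M. Roitman, \emph{The minimal number of generators of an invertible ideal}, in: Multiplicative ideal theory in commutative algebra, Springer, 2006, 349--367.

\bibitem[Ro1]{Ro1} D. Rogalski, \emph{Generic noncommutative surfaces}, Adv. Math. \textbf{184} (2004), 289--341; arXiv:math/0203180.

\bibitem[Ro2]{Ro2} D. Rogalski, \emph{Idealizer rings and noncommutative projective geometry}, J. Algebra \textbf{279} (2004), 791--809; arXiv:math/0305002.

\bibitem[Si]{Si} S. J. Sierra, \emph{Geometric idealizer rings}, Trans. Amer. Math. Soc. \textbf{363} (2011), 457--500; arXiv:0809.3971.

\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, \emph{Examples in non-commutative projective geometry}, Math. Proc. Cambridge Philos. Soc. \textbf{116} (1994), 415--433.

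\bibitem[Zh]{Zh} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. (3) \textbf{72} (1996), 281--311.

\end{thebibliography}
\end{document}
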